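\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cl}[1]{\overline{\mathrm{#1}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}

\title[Boundary divisors for stable quintic surfaces]{Six new boundary divisors in the moduli space of stable quintic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all smoothable stable numerical quintic surfaces whose unique non Du Val singularity is a quotient singularity. They form four irreducible divisors: the two found by Rana, and two new ones whose general surface has a $\frac1{36}(1,5)$ singularity. One of the new divisors consists of limits of smooth quintics in $\PP^3$, and is detected by a second order obstruction. We also determine the whole log terminal boundary of Horikawa's component IIa, with no restriction on the number of singularities, and construct two more divisors in the closure of the component of quintics.
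\end{abstract}

\maketitle

\section{Introduction}

The Koll\'ar--Shepherd-Barron--Alexeev moduli space $\overline{\mathcal M}_{K^2,\chi}$ of stable surfaces compactifies the moduli space $\mathcal M_{K^2,\chi}$ of complex surfaces of general type. We call a stable surface \emph{smoothable} if it lies in the closure of $\mathcal M_{K^2,\chi}$. A quotient singularity of a smoothable surface is either Du Val or a T-singularity $\frac1{dn^2}(1,dna-1)$ \cite{KSB}. Those with $d=1$, the Wahl singularities, are a natural source of boundary divisors. When $p_g>0$, however, a local smoothing is often globally obstructed, so a list of singular surfaces does not yet determine the boundary.

We study this question for stable numerical quintic surfaces, that is, for $K^2=5$, $p_g=4$ and $q=0$. Horikawa \cite{H1} showed that $\mathcal M_{5,5}$ has two irreducible components, both of dimension $40$. The general surface in component I is a quintic in $\PP^3$. For the general surface in component IIa, the canonical map has degree two onto a quadric. Rana \cite{R} proved that the surfaces whose unique non Du Val singularity is $\frac14(1,1)$ form two irreducible divisors $\cl{1}\subset\cl{I}$ and $\cl{2a}\subset\cl{IIa}$, and that the moduli space is smooth at their general points.

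Since then, Rana and Urz\'ua \cite{RU} and Evans and Smith \cite{ES} have bounded the Wahl singularities which can occur. Ciliberto and Pardini \cite{CP} treated T-singularities of index two on the line $K^2=2p_g-3$ for $p_g\ge15$. Degenerations on the line $K^2=2p_g-4$ are classified in \cite{MNU, AEHK}. Monreal, Negrete and Urz\'ua \cite{MNU} also sort the T-singular numerical quintics into four classes, one of which has the singularity $\frac1{36}(1,5)$, but they leave smoothability undecided. Our main theorem removes the hypothesis on the type of the quotient singularity from Rana's classification.

\begin{Theorem}\label{main}
Let $W$ be a stable numerical quintic surface whose unique non Du Val singularity is a quotient singularity. Then $W$ is smoothable if and only if it lies on one of four irreducible $39$-dimensional loci
$$\cl{1},\ \cl{3}\subset\cl{I}\qquad\text{and}\qquad\cl{2a},\ \cl{3a}\subset\cl{IIa}.$$
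None of these is contained in both $\cl{I}$ and $\cl{IIa}$. The general surfaces on $\cl{3}$ and $\cl{3a}$ have a $\frac1{36}(1,5)$ singularity.

If the singularity of $W$ is $\frac1{36}(1,5)$, then the minimal resolution of $W$ is an elliptic surface, and the exceptional chain consists of a bisection $\Delta$ followed by fiber components $\Theta_1,\dots,\Theta_4$. In this case $W$ is smoothable if and only if $\Theta_1$ has multiplicity two in its fiber.
\end{Theorem}

Thus $\frac14(1,1)$ and $\frac1{36}(1,5)$ are exactly the Wahl singularities which occur alone on a limit of quintic surfaces. For component IIa we can allow any number of singularities.

\begin{Theorem}\label{IIa}
The locus of log terminal, non-Gorenstein surfaces in $\cl{IIa}$ has exactly four irreducible components. Their closures are divisors $\cl{2a}$, $\cl{3a}$, $\cl{4a}$ and $\cl{5a}$. The general surface on $\cl{4a}$ has two $\frac1{16}(1,3)$ singularities, and the general surface on $\cl{5a}$ has two $\frac1{25}(1,14)$ singularities.
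\end{Theorem}

\begin{Theorem}\label{more}
The component $\cl{I}$ contains two further boundary divisors $\cl{4}$ and $\cl{6}$. The general surface on $\cl{4}$ has two $\frac1{16}(1,3)$ singularities. The general surface on $\cl{6}$ has one $\frac1{32}(1,7)$ and one $\frac1{25}(1,14)$ singularity.
\end{Theorem}

We do not classify the surfaces in $\cl{I}$ with two or more non Du Val singularities, and we do not claim that the list in Theorem~\ref{more} is complete.

In Section~\ref{sings} we reduce to surfaces whose resolution is elliptic, and in Section~\ref{surfaces} we construct the six new families. Section~\ref{defs} computes their obstruction spaces and treats component IIa by extending the canonical involution to the limit, as in \cite{FPRR, MNU, AEHK}. Quintics have no such involution. In Section~\ref{last} we instead obtain obstructions from the quadrics containing the canonical image, and construct smoothings by studying the Kuranishi equations. The criterion in Theorem~\ref{main} has a precedent for $K^2=1$ and $p_g=2$, where smoothability of a $\frac1{25}(1,14)$ singularity also depends on the type of an elliptic fiber \cite{FPRR, CFPRR}.

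\section{Restrictions on singularities}\label{sings}

We recall some facts from \cite{KSB, Ha}. Put $\zeta=z^n$. A T-singularity of index $n$ is $(xy=\zeta^d)\subset\frac1n(1,-1,a)$, and its versal $\QQ$-Gorenstein deformation is
\begin{equation}\label{versal}
xy=\zeta^d+\tau_{d-1}\zeta^{d-1}+\dots+\tau_1\zeta+\tau .
\end{equation}
A fiber with $\tau\ne0$ has only Du Val singularities. A fiber with $\tau=0$ has exactly one other singularity, with the same $n$ and $a$. Hence the log terminal, non-Gorenstein locus of $\cl{I}$ or $\cl{IIa}$ has pure dimension $39$. We write $\Def(W)$ for the space of $\QQ$-Gorenstein deformations of $W$. The word ``general'' allows countably many exceptional subvarieties.

The resolution chains $[b_1,\dots,b_r]$ of T-singularities arise from the index two chains $[4]$ and $[3,2,\dots,2,3]$ by repeatedly adding $1$ to one end and attaching a $2$ to the other. Let $-a_i$ be the discrepancies, and put $t_i=n(1-a_i)$ and $t_0=t_{r+1}=n$. Then $t_i$ is the order of $\zeta$ along the $i$th curve, and $t_{i-1}+t_{i+1}=b_it_i$. The recursion preserves $t_1,\dots,t_r$ and assigns the old value of $n$ to the new curve. By induction one of $t_{i\pm1}$ is at most $2t_i$. The other is at most $n$, so
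\begin{equation}\label{disc}
(b_i-2)(1-a_i)\le1 .
\end{equation}

From now on, $W$ is a stable numerical quintic surface with $l\ge1$ non Du Val T-singularities and at most Du Val singularities elsewhere. Riemann--Roch and vanishing give $h^0(2K_W)=10$ and $h^1(2K_W)=0$. Let $\phi:X\to W$ be the minimal resolution, and let $C=\sum C_i$ be the union of the $l$ exceptional chains. Let $\pi:X\to S$ be the map to the minimal model, with total exceptional divisors $E_1,\dots,E_m$. Summing over the chains, we have
\begin{equation}\label{numerics}
5-K_X^2=\sum(r-d+1),\qquad K_X\cdot C=\sum(r-d+2).
\end{equation}
Write $K=\phi^*K_W=M+Z$, where $M=\pi^*K_S$ and $Z=\sum E_j+\sum a_iC_i$. Then
\begin{equation}\label{five}
5=M^2+M\cdot Z+K\cdot Z .
\end{equation}
All three terms are nonnegative. Since $K_W$ is ample, $K\cdot Z=0$ only if $X=S$.

As $p_g=4$ and $q=0$, either $S$ is of general type or there is an elliptic fibration $f:X\to\PP^1$. In the latter case $F$ denotes a fiber, $s$ a coordinate on $\PP^1$, and $\Delta$ the horizontal part of $C$. The following division into cases is due to \cite{MNU}. We prove the form which we need; the count in case (C) follows \cite{R, RU}.

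\begin{Prop}\label{cases}
One of the following holds.
\begin{enumerate}
\item[(A)] $X=S$ is of general type, $l=1$, and the singularity has index two.
\item[(B)] $X=S$ is elliptic, $C=[8,2,2,2,2]$, and $\Delta$ is a bisection.
\item[(C)] $S$ is elliptic and $\Delta=\Gamma_1+\Gamma_2$ is a sum of two sections, with $\pi(\Gamma_1)\cdot\pi(\Gamma_2)\le1$. At most $l-1$ of the $\pi$-exceptional curves lie outside $C$. We have $X=S$ if and only if $l=1$, and then $C=[5,5,2,2,2]$.
\item[(D)] $S$ is elliptic, $\Delta$ is a section, and $l\ge2$.
\end{enumerate}
In cases (B), (C) and (D) we have $M\sim3F$.
\end{Prop}

\begin{proof}
Suppose that $S$ is of general type. If $M\cdot Z=0$, then $K\cdot Z=Z^2<0$ by the Hodge index theorem, which is impossible. So $M^2=4$, by \eqref{five} and Noether's inequality, and $|K_S|$ is base point free \cite{H2}. Since $h^0(2K_S)=9$, some bicanonical form on $W$ has a nonzero polar divisor $D$ on $S$. This divisor is reduced, and its components come from curves with $a_i\ge\frac12$.

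If $K_S\cdot D\le1$, then the divisorial image $\Gamma$ of $D$ on the canonical model $\bar S$ is either zero or maps isomorphically onto a line. In the second case
$$\OO(2K_{\bar S}+\Gamma)/\OO(2K_{\bar S})\cong\omega_\Gamma(K_{\bar S})\cong\OO_{\PP^1}(-1).$$
In both cases the form would be regular. Hence $K_S\cdot D\ge2$ and $M\cdot Z\ge1$. Now \eqref{five} gives $X=S$, and \eqref{numerics} gives (A).

Suppose that $S$ is elliptic. Since $K\cdot F>0$, we have $\Delta\ne0$. For a component $C_i$ of $\Delta$, put $k_i=M\cdot C_i\le b_i-2$. By \eqref{disc} and \eqref{five},
$$\sum(k_i-1)\le\sum a_ik_i=M\cdot Z\le5 .$$
A section has $k_i=3$. Any other horizontal curve has $k_i\ge6$, with equality only for a bisection of a fibration without multiple fibers. So $M\sim3F$, and $\Delta$ is a section, two sections or a bisection. For a bisection equality holds throughout, so $X=S$. Then $\Delta^2=-8$ and the other curves of $C$ are $(-2)$-curves, which gives (B).

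Let $\Delta$ be two sections, whose images on $S$ have intersection number $i$. Riemann--Roch gives $h^0(2K_S+\pi(\Delta))\ge9+i$. Since $\pi^*(2K_S+\pi(\Delta))\le2K_X+\Delta$, these sections are bicanonical forms on $W$. Thus $i\le1$.

Next, $K\cdot E_j\ge0$ says that $\sum a_iC_i\cdot E_j\ge1$. The numbers $C_i\cdot E_j$ are nonnegative, except that the value is $-1$ if $C_i$ is the proper transform of the $j$th exceptional curve. Hence $C\cdot E_j\ge1$, and $C\cdot E_j\ge2$ if that proper transform is not in $C$. On the other hand, \eqref{numerics} gives
$$\sum_j(C\cdot E_j-1)=l-1 .$$
As $C$ contains no $(-1)$-curve, this proves the assertions of (C) about $\pi$. If $l=1$, the chain has two entries $5$ and all others $2$. Reversing the recursion shows that it is $[5,5,2,2,2]$.

Finally, let $\Delta$ be a section. Bicanonical forms on $W$ have at most simple poles along $C$, so they are rational sections of $\OO_{\PP^1}(6)$. Their poles are simple and occur only at fibers contained in $\pi(C)$. Since $h^0(2K_W)=10$, there are at least three such fibers. A single chain through $\Delta$ has components in at most two fibers, so $l\ge2$.
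\end{proof}

\begin{Lemma}\label{index two}
The surfaces in case (A) with $d\ge2$ have at most $38$ moduli.
\end{Lemma}

\begin{proof}
The canonical model of $S$ is a double cover of a smooth or nodal quadric, branched over $B\in|\OO(6)|$. These covers have at most $42$ moduli \cite{H2}. The ends of $C$ are $(-3)$-curves meeting at most once, and each maps onto a line on which the equation of $B$ is a square. Two distinct lines of this kind impose $6-2=4$ conditions. If both ends lie over the same line $\ell=0$, write the cover locally as $y^2=g^2+\ell h$, with $g$ a cubic on the line. This is $3-1=2$ conditions. The ends have intersection number $3-\deg\gcd(g,h)$, the gcd being taken on the line, so there are two more conditions.
\end{proof}

In the elliptic cases, call a fiber \emph{special} if it contains a component of $\pi(C)$. We shall use the condition
\begin{equation}\tag{$*$}
S\text{ has more than $30$ singular fibers which are not special.}
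\end{equation}

\begin{Lemma}\label{many}
Let $W$ be general in a family with at least $39$ moduli. If $S$ is elliptic with at most ten special fibers, then $(*)$ holds.
\end{Lemma}

\begin{proof}
Since $K\cdot E_j\ge0$, each center of $\pi$ is a multiple point of the image of $C$. Thus $S$ determines $W$ up to countably many choices. Once the positions of the singular fibers are fixed, Shafarevich's finiteness theorem leaves at most one modulus for the Jacobian fibration, namely a constant $j$-invariant. Each Jacobian has countably many algebraic torsors without multiple fibers. So the number $N$ of singular fibers satisfies $(N-3)+1\ge39$.
\end{proof}

\section{Stable numerical quintic surfaces with an elliptic resolution}\label{surfaces}

\subsection{Double covers}

In case (B) put $i=1$, and in case (C) put $i=\pi(\Gamma_1)\cdot\pi(\Gamma_2)$. By Riemann--Roch, the direct image of $\OO_S(\pi(\Delta))$ on $\PP^1$ is $\OO\oplus\OO(i-5)$. Contracting the fiber components disjoint from $\pi(\Delta)$ therefore gives a double cover of $\mathbb F_{5-i}$,
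\begin{equation}\label{quartic}
y^2=P(s,\xi)=\sum_{j=0}^4P_j(s)\xi^j,\qquad \deg P_j=2i+(4-j)(5-i),
\end{equation}
where degrees are those of binary forms. The curve $\pi(\Delta)$ lies over $\xi=\infty$, and it is reducible exactly when $P_4$ is a square. The canonical forms are spanned by
$$s^k\omega\quad(0\le k\le3),\qquad \omega=ds\wedge d\xi/y .$$
Conversely, any cover \eqref{quartic} with $P_4\ne0$ which has only Du Val singularities, none of them over $\xi=\infty$, gives such a pair $(S,\pi(\Delta))$. Counting coefficients, these pairs have $45$ moduli for a bisection, and $44$ moduli for two sections, whether $i=0$ or $i=1$. We write $\iota$ for the involution $y\mapsto-y$.

A fiber is \emph{split of type $(k,k')$} if $P(s_0,\xi)$ has two distinct double roots, over which the cover has singularities $A_k$ and $A_{k'}$. Here $A_0$ means a smooth point. On $S$ such a fiber has type $I_{k+k'+2}$, and $\iota$ reflects the cycle, exchanging the two components which meet $\pi(\Delta)$.

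\subsection{The six types and dimension counts}

For the first two types, take $i=1$ and $P=sP'$, where $P'(0,\xi)$ has degree four. The curve $s=y=0$ is a fiber component $\Theta_1$ of multiplicity two which meets the bisection $\Delta$.
\begin{itemize}
\item \emph{Type 3.} The polynomial $P'(0,\xi)$ has a triple root, and the fiber has type $IV^*$. The chain $C=[8,2,2,2,2]$ runs from $\Delta$ through $\Theta_1$ and the central curve, and then along one of the other two arms. These two arms are exchanged by $\iota$.
\item \emph{Type 3a.} The curve $P'=0$ has a node on $s=0$, and the fiber has type $I_2^*$. The chain $C=[8,2,2,2,2]$ consists of $\Delta$, the three double components, and a simple component. Here $\iota$ preserves every component of the fiber.
\end{itemize}
For the other types, $\Delta=\Gamma_1+\Gamma_2$ and $X$ is the blowup of $S$ at one point.
\begin{itemize}
\item \emph{Types 4 and 4a.} Take $i=1$ and a split fiber of type $(2,2)$ or $(1,3)$, respectively. Blow up the point where the sections meet. Attach two components of the $I_6$ fiber to each section, so as to obtain two disjoint chains $[6,2,2]$.
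\item \emph{Type 5a.} Take $i=0$ and split fibers of types $(0,1)$ and $(1,1)$. Blow up the $A_0$ point. Each section, with the two components of these fibers which it meets, forms a chain $[2,5,3]$.
\item \emph{Type 6.} Take $i=0$ and split fibers of types $(0,3)$ and $(0,0)$. Blow up the $A_0$ point of the first. Then $\Gamma_1$ and three components of the first fiber form a chain $[5,3,2,2]$, while $\Gamma_2$ and the two components which it meets form a chain $[2,5,3]$.
\end{itemize}
Types 4a and 5a are variants of the construction of Lee and Park \cite{LP2} on the Noether line.

\begin{Lemma}\label{counting}
For general $P$, contracting $C$ gives a stable numerical quintic surface. Each type is an irreducible family with $39$ moduli, whose general member satisfies $(*)$. The involution $\iota$ preserves $C$ for types 3a, 4a and 5a, and does not for types 3, 4 and 6.
\end{Lemma}

\begin{proof}
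The polynomial $P'$ has $50$ coefficients, and the coordinate changes fixing $s=0$ form a group of dimension $9$. A triple root or a node is an irreducible condition of codimension two.

A split fiber of type $(k,k')$ requires two critical values of $P(s,\cdot)$ to vanish to orders $k+1$ and $k'+1$ at a variable point. This is $k+k'+1$ conditions. Given $P_2$, $P_3$, $P_4$ and an ordering of the two roots, they are solved successively for Taylor coefficients of $P_0$ and $P_1$. Since $\deg P_1\ge14$, they are independent and define an irreducible family. In each case there are five conditions. The two possible choices of $C$ are exchanged by $\iota$ for types 3 and 4, and by monodromy of the branches of the node for type 3a. By Bertini's theorem the general cover has no further singularities.

Formula \eqref{numerics} gives $K^2=5$. The effective divisor $K=3F+Z$ vanishes on $C$. On the $(-1)$-curve, if there is one, it has degree $\frac12$, $\frac15$ or $\frac7{20}$. It is positive on all other curves, since they meet $F$ or $C$. So $K_W$ is ample. The remaining assertions follow from Lemma~\ref{many} and the description of $\iota$.
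\end{proof}

Let $\Sigma$ be the locus of surfaces in case (B) for which the curve $\Theta_1$ of $C$ adjacent to $\Delta$ has multiplicity two in its fiber.

\begin{Lemma}\label{Sigma}
The locus $\Sigma$ has dimension $39$. Its components of this dimension are those of types 3 and 3a.
\end{Lemma}

\begin{proof}
The curve $\Theta_1$ is the only component of its fiber which meets $\Delta$, so the corresponding fiber of \eqref{quartic} is nonreduced. Thus we can write $P=sP'$, and $P'(0,\xi)$ has degree four because $\Delta$ is smooth. A simple root gives an $A_1$ singularity. A double root at a smooth point of $P'=0$ gives an $A_3$ singularity whose middle curve meets $\Theta_1$. Neither can supply the chain $\Theta_2,\Theta_3,\Theta_4$. So $P'(0,\xi)$ has a root of multiplicity at least three, or $P'=0$ is singular on $s=0$. These are the two irreducible conditions of Lemma~\ref{counting}.
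\end{proof}

\section{Deformations of surfaces of types 3a, 4a and 5a}\label{defs}

\subsection{Some sheaf calculations}

By \cite[Theorem 2]{LP1}, together with \cite{BW} at the Du Val points, we have $H^2(T_W)\cong H^2(T_X(-\log C))$. This space is Serre dual to $H^0(\Omega^1_X(\log C)\otimes K_X)$.

\begin{Lemma}\label{H2}
Let $W$ be in case (B) or (C) and satisfy $(*)$. Let $D$ be a simple normal crossing divisor obtained from $C$ by adding components of special fibers. Then every section of $\Omega^1_X(\log D)\otimes K_X$ has the form $h(s)\,ds\otimes\omega$, with $h$ rational. If $\pi(D)$ contains no complete fiber, then a basis of sections is
$$\eta_0=ds\otimes\omega,\qquad \eta_1=s\,ds\otimes\omega .$$
\end{Lemma}

\begin{proof}
Let $\eta$ be a section. Wedging with $df$ removes logarithmic poles along vertical curves, and gives a section of $2K_S+\pi(\Delta)+2F$. We write it as $(\alpha+\beta\xi)\omega^2$, with $\deg\alpha=8$ and $\deg\beta=3+i$. It vanishes at all critical points of the fibration outside $\pi(D)$. By $(*)$, there are more than $28$ values $s_0$, with $P_4(s_0)\neq0$, at which $\alpha+\beta\xi$ vanishes at a multiple root of $P(s_0,\xi)$.

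Suppose that $\alpha+\beta\xi\ne0$. The form $\beta^3P_\xi(s,-\alpha/\beta)$ has degree at most $26$ and vanishes at these values, so it is zero. Write $\alpha+\beta\xi=g\cdot(\alpha'+\beta'\xi)$ with $\alpha'$ and $\beta'$ coprime. Then $\beta'$ divides $P_4$, so the form $g\beta'^4P(s,-\alpha'/\beta')$ has degree $23-i+3\deg\beta'\le28$. It vanishes at the same values, so it is zero too. This contradicts smoothness of the generic fiber.

Hence $\eta=h\,ds\otimes\omega$. The function $h$ has no poles on a general fiber, so it depends only on $s$. If $\pi(D)$ contains no fiber, then regularity along a component outside $\pi(D)$ in each fiber shows that $h$ is a section of $\Omega^1_{\PP^1}(3)$.
\end{proof}

Suppose in the last case that all chains are Wahl chains, and that $D-C$ consists of $e$ curves of self-intersection $-2$. Riemann--Roch and \eqref{numerics} give
\begin{equation}\label{h1}
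h^1(T_X(-\log D))=42-l-e .
\end{equation}
This bounds the number of moduli of $(X,D)$.

\subsection{The IIa component}

\begin{Lemma}\label{involution}
If $W$ lies in $\cl{IIa}$ and $S$ is elliptic, then we are in case (B) or (C), and $\iota$ acts on $W$.
\end{Lemma}

\begin{proof}
By uniqueness of stable limits, the canonical involution extends to an involution $j$ of $W$. Its eigenspaces in $H^0(kK)$ have constant dimension in the family. In particular $j$ acts by $-1$ on $H^0(K_W)$. So it preserves a general fiber and acts by $-1$ on its holomorphic differential.

In case (D), a tricanonical form has at most a double pole along $\Delta$, so it is $\omega^3$ times a function which is even on the fibers. Then $j$ acts by a scalar on $H^0(3K)$. This is impossible, since the tricanonical map of a minimal surface with $K^2=5$ is birational \cite{Bo}.

If $j\ne\iota$, then $j$ fixes both points of $\Delta$ on a general fiber, and acts by $-1$ on the polar parts of $\xi\omega^2$ and $s\xi\omega^2$. But on a surface of type IIa the products of canonical forms span an invariant hyperplane in $H^0(2K)$. Hence $j=\iota$.
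\end{proof}

Suppose that $\iota$ acts on $W$ and that $(*)$ holds. As $\iota^*\omega=-\omega$, Lemma~\ref{H2} gives $H^2(T_W)^\iota=0$. Therefore
\begin{equation}\label{equivariant}
\Def(W)^\iota\longrightarrow\Big(\prod_{p\in\operatorname{Sing}W}\Def(p\in W)\Big)^\iota\quad\text{is smooth.}
\end{equation}

\begin{Prop}\label{a types}
The loci $\cl{3a}$, $\cl{4a}$ and $\cl{5a}$ are divisors in $\cl{IIa}$.
\end{Prop}

\begin{proof}
For types 4a and 5a, $\iota$ exchanges the two singularities, so they have an equivariant local smoothing.

For type 3a, the singularity is $(xy=\zeta)\subset\frac16(1,-1,1)$, and we may assume that $\iota$ acts diagonally. Put $w=x/z$ and $v=\zeta/w^2$. These are local coordinates on $X$, with $\Delta=\{v=0\}$ and $\Theta_1=\{w=0\}$. Since $\iota$ fixes $\Theta_1$ pointwise, it acts by $(w,v)\mapsto(-w,v)$. So $\zeta$ is invariant, and the smoothing $xy=\zeta+\tau$ is equivariant.

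By \eqref{equivariant}, the general surface of each type deforms to a canonical model with an involution acting by $-1$ on $H^0(K)$. The canonical map of that surface is not birational, so it lies in $\cl{IIa}$.
\end{proof}

\begin{Prop}\label{two sections}
Let $W$ be general in a component of the log terminal, non-Gorenstein locus of $\cl{IIa}$. If $W$ is in case (C), then it has type 4a or 5a.
\end{Prop}

\begin{proof}
We first check $(*)$. In each special fiber, either a curve of $C$ meets $\Delta$ or a point of $\pi(\Delta)$ is blown up. Otherwise the part $Z'$ of $Z$ in that fiber would be disjoint from $\Delta$, giving $K\cdot Z'=Z'^2<0$. The sections are exchanged by $\iota$, so they have the same discrepancy $-a$, and $6a\le5$ by \eqref{five}. Then $\Gamma_j^2\ge-8$ by \eqref{disc}, so each section is blown up at most three times. It also has at most two neighbors in $C$. Thus Lemma~\ref{many} applies.

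A T-chain with an entry at least $5$ has exactly one end equal to $2$, so $\iota$ cannot reverse it. The sections therefore lie in two different chains. By \eqref{equivariant}, $\Def(W)^\iota$ is smooth, so it is the branch of $\cl{IIa}$ through $W$. On it, the $\iota$-orbits of singular points deform independently, and each non Du Val orbit defines a boundary divisor. As $W$ is general in the boundary, there is only one such orbit and it consists of Wahl singularities. So $l=2$.

By Proposition~\ref{cases}, exactly one $\pi$-exceptional curve $E$ lies outside $C$, and it is the only $(-1)$-curve. If $m\ge2$, contracting $E$ produces a unique $(-1)$-curve. Its proper transform is $\iota$-invariant and hence also outside $C$, a contradiction. So $m=1$, and by \eqref{numerics} both chains have length three. Either they are $[6,2,2]$ and $E$ joins the sections, or they are $[2,5,3]$ and $E$ joins the $(-3)$-curves.

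Add to $C$ all but one of the remaining components of each special fiber of $S$. Since $W$ has $39$ moduli, \eqref{h1} shows that at most one curve is added. As $C$ has four vertical curves, the root lattices of the special fibers have total rank at most five.

For $[6,2,2]$, a single fiber contains two disjoint $A_2$ configurations, exchanged by $\iota$. It has at most six components, so it is $I_6$, and $W$ has type 4a.

For $[2,5,3]$, the fiber containing the two disjoint $(-2)$-curves has rank at least three. The other special fiber has rank at least two. So the first is $I_4$, and the second is $I_3$ or $IV$. Type $IV$ requires a quadruple root at a singular point of the cover. This is three conditions rather than two, and leaves only $38$ moduli. Hence $W$ has type 5a.
\end{proof}

\section{Deformations of surfaces of types 3, 4 and 6}\label{last}

\subsection{The first order obstruction}\label{kuranishi}

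Let $W$ be in case (B) or (C). Assume that $(*)$ holds and that $\pi(C)$ contains no fiber. Then $h^2(T_W)=2$ by Lemma~\ref{H2}, while $10\chi-2K^2=40$. By the local-to-global description of $\QQ$-Gorenstein deformations \cite{Ha},
$$\Def(W)=\{\kappa_0=\kappa_1=0\}\subset(\CC^{42},0).$$
Here $\CC^{42}$ is the sum of $H^1(T_W)$ and the local deformation spaces, and $\kappa_k$ is the obstruction map paired with $\eta_k$. This description can be made equivariant for any finite group acting on $W$.

If $l=1$, then
\begin{equation}\label{divisible}
\kappa_0\text{ and }\kappa_1\text{ are divisible by }\tau .
\end{equation}
Indeed, each $(-2)$-curve of $C$ imposes at most one condition on deformations of $(S,\Delta)$. So the deformations with $\tau=0$ have dimension at least $45-4$ in case (B) and $44-3$ in case (C). They therefore fill the hyperplane $\tau=0$.

At a T-singularity, choose a Laurent monomial $w$ such that $\zeta$ and $w$ generate the group of invariant Laurent monomials. The form $\theta=d\zeta\wedge dw/\zeta w$ has simple poles along the chain. The first order deformation $xy=\zeta^d+t\zeta^j$ is trivial on $\{x\ne0\}$ and on $\{y\ne0\}$, with gluing cocycle $\pm\zeta^{j-d}w\partial_w$. Its obstruction is the image of this class under $H^2_p(T_W)\to H^2(T_W)$. Its pairing with $\eta_k$ is therefore a residue. Up to a nonzero constant, this residue is
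\begin{equation}\label{pairing}
\text{the coefficient of }\zeta^{d-j}\theta\text{ in }\eta_k(w\partial_w)=s^k\,(w\partial_ws)\,\omega .
\end{equation}

\begin{Lemma}\label{linear}
\begin{enumerate}
\item Suppose that in a Wahl chain the curve with $t_i=1$ is a section. Suppose that it meets a neighbor with $t_{i\pm1}=2$ over $s_0\ne\infty$, away from the exceptional locus of $\pi$. Then the coefficient of $\tau$ in $\kappa_k$ is $cs_0^k$, with $c\ne0$.
\item Let $W$ have type 4 or 6, with the $I_6$ or $I_5$ fiber over $s=0$. Then $\kappa_1$ has no linear term.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Choose $w$ so that $w$ and $\zeta/w^2$ are local coordinates at the intersection point, with $w$ a coordinate on the section. Then $\omega$ is a unit times $\zeta w^{-1}\theta$. So \eqref{pairing} is a nonzero constant times $s_0^k\,\frac{ds}{dw}(0)$, and this derivative along a section is nonzero.

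(2) In each chain, let $\Theta$ be the curve over $s=0$ which meets the section. The functions $s$, $w\partial_ws$ and $\omega/\theta$ all vanish along $\Theta$, so $\eta_1(w\partial_w)/\theta$ has order at least three there. But $\zeta^d$ has order two along $\Theta$, so all the coefficients \eqref{pairing} vanish.
\end{proof}

\subsection{The second order obstruction}

Let $W$ be any surface in case (B); we do not assume $(*)$. Let $\Lambda$ be the completed local ring of $\Def(W)$. Over $\Lambda/(\tau)$ the Wahl singularity deforms trivially, so we can resolve it in the family. The fibration $f$ extends to this family, because $H^1(f^*T_{\PP^1})=0$. Choose $s$ to vanish on $\Theta_1$. In the coordinates $w=x/z$ and $v=\zeta/w^2$ of Proposition~\ref{a types}, define $\epsilon,\gamma\in\Lambda/(\tau)$ by
\begin{equation}\label{eg}
(s/w)|_{\Theta_1}=\epsilon+\gamma v+O(v^2).
\end{equation}

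The special fiber has at least five components, so it has normal crossings. Suppose that $\Theta_1$ has multiplicity one. Since $\Delta\cdot F=2$, the point $\Delta\cap\Theta_1$ is either a smooth point of the fiber or a node joining two reduced components. Then $\epsilon$ or $\gamma$ is a unit. Thus, set-theoretically,
\begin{equation}\label{Sigma equations}
\Sigma=\{\tau=\epsilon=\gamma=0\}.
\end{equation}

\begin{Prop}\label{second}
In $\Lambda$ we have $\tau\epsilon\in(\tau^2)$ and $\tau^2\gamma\in(\tau^3)$. In particular, if $W\notin\Sigma$, then $\tau^2=0$ and $W$ is not smoothable.
\end{Prop}

\begin{proof}
Since $H^1(K_W)=H^1(2K_W)=0$, the canonical and bicanonical forms of the family are free $\Lambda$-modules, compatibly with base change. Choose a basis $\boldsymbol\omega=(\omega_0,\dots,\omega_3)$ of canonical forms with $\omega_k\equiv s^k\omega_0$ modulo $\tau$.

Near the singular point of $xy=\zeta+\tau$, a canonical form is $\theta$ times a series in the invariant monomials $x^\alpha z^\beta$ and $y^\alpha z^\beta$ with $\beta\ge1$. These monomials are homogeneous in $(\zeta,\tau)$, of positive degree. Those of degree at most two are
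$$\zeta w^k,\quad\frac{\zeta+\tau}w;\qquad \zeta^2w^k,\quad\frac{\zeta(\zeta+\tau)}w,\quad\frac{(\zeta+\tau)^2}{w^2},$$
for suitable $k\ge0$. Let $\mathbf m,\mathbf c\in\Lambda^4$ be the coefficients of $(\zeta+\tau)/w$ and $(\zeta+\tau)^2/w^2$ in $\boldsymbol\omega/\theta$. Then
$$\boldsymbol\omega/\theta=\zeta\,\mathbf a(w)+\frac{\tau\mathbf m}w+\zeta^2\,\mathbf b(w)+\tau\zeta\,\mathbf b'(w)+\frac{\tau^2\mathbf c}{w^2}+(\text{degree}\ge3).$$
Modulo $\tau$, the forms $\omega_1,\omega_2,\omega_3$ vanish on $\Theta_1$ and $\omega_0$ does not. So we can adjust the basis to make $\mathbf m=(1,0,0,0)$. Put $\mathbf s=(1,s,s^2,s^3)|_\Delta$. Using \eqref{eg}, we have modulo $\tau$
$$\mathbf a=a_0\mathbf s,\qquad \mathbf c=(c_0,\gamma,0,0).$$
Let $q$ be a quadratic form over $\Lambda$, and write $q(\ ,\ )$ for its bilinear form. The polar part of $q(\boldsymbol\omega)$ along $\Delta$, that is, its coefficient of $\zeta\theta^2$, is
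\begin{equation}\label{polar}
\frac{2\tau\,q(\mathbf a,\mathbf m)}w+\frac{2\tau^2q(\mathbf a,\mathbf c)}{w^2}+\frac{2\tau^2q(\mathbf b',\mathbf m)}w\pmod{\tau^3}.
\end{equation}

The space $H^0(2K_W)$ is spanned by $s^k\omega^2$ for $k\le6$ and $s^k\xi\omega^2$ for $k\le2$. Lift the first seven to products $Q_k(\boldsymbol\omega)$ of canonical forms, and the last three to forms $u_0,u_1,u_2$. The polar parts $U_k$ of the $u_k$ are linearly independent modulo the maximal ideal. Let $\Tr$ be the trace of $\Delta\to\PP^1$ over $\Lambda/(\tau)$. The residue theorem on the fibers, applied to $u_k/\omega_0$, gives
\begin{equation}\label{residue}
\Tr\Big(\frac{U_k\,dw}{a_0w}\Big)=0 .
\end{equation}
If $q$ vanishes on the twisted cubic, then
$$q(\boldsymbol\omega)=\sum\lambda_kQ_k(\boldsymbol\omega)+\sum\mu_ku_k\qquad\text{with }\lambda_k,\mu_k\in(\tau).$$
So $q'=q-\sum\lambda_kQ_k$ is congruent to $q$ modulo $\tau$, and $q'(\boldsymbol\omega)$ has polar part $\sum\mu_kU_k$.

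To compute traces, write $s|_\Delta=(\epsilon w+e_0w^2)/(1+e_1w+e_2w^2)$. The quadratic equation satisfied by $1/w$ gives
$$\Tr\frac{dw}{w^2}=\epsilon\,\frac{ds}{s^2},\qquad \Tr\frac{dw}{w^3}\equiv e_0\,\frac{ds}{s^2}\pmod\epsilon .$$

First take $q=x_0x_2-x_1^2$, so that $2q(\mathbf s,\mathbf m)=s^2$. Equations \eqref{polar} and \eqref{residue} give $\tau s^2\Tr(dw/w^2)\equiv0$ modulo $\tau^2$. Hence $\tau\epsilon\in(\tau^2)$. If $\epsilon$ is a unit, then $\tau=0$ and we are done. Otherwise $e_0$ is a unit.

Now take the cone $q=x_1x_3-x_2^2$, whose vertex is $\mathbf m$. Then $2q'(\,\cdot\,,\mathbf m)=\tau L$ for a linear form $L$. By \eqref{polar}, the polar part of $q'(\boldsymbol\omega)$ is divisible by $\tau^2$, so all $\mu_k$ lie in $(\tau^2)$. Since $2q(\mathbf s,\mathbf c)\equiv\gamma s^3$ modulo $\tau$, equations \eqref{polar} and \eqref{residue} give
$$\tau^2\Big(L(\mathbf s)\Tr\frac{dw}{w^2}+\gamma s^3\Tr\frac{dw}{w^3}\Big)\equiv0\pmod{\tau^3}.$$
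We already know that $\tau^2\epsilon\in(\tau^3)$. So this says that $\tau^2\gamma e_0\in(\tau^3)$.
\end{proof}

For the converse it will be enough to smooth a single surface. We choose one with an automorphism which forces the remaining obstructions to vanish.

\begin{Prop}\label{example}
There is a smoothable surface $W_0\in\Sigma$ on which $\iota$ does not act.
\end{Prop}

\begin{proof}
For general $\lambda\in\CC$, consider
$$y^2=s\xi^4+\lambda s^3\xi+s^2+s^{17}.$$
The discriminant is $s^9\big(256(1+s^{15})^3-27\lambda^4s^5\big)$, so there are $45$ fibers of type $I_1$. The fiber over $\infty$ has type $I_0^*$. At $s=\xi=0$ the cover has an $A_7$ singularity whose middle curve meets $\Theta_1$, so this fiber has type $III^*$. Let $C$ consist of $\Delta$, $\Theta_1$, the middle curve, and the next two curves on one side. Let $W_0$ be the stable surface obtained by contracting $C$ and the $(-2)$-curves disjoint from it. Since $\iota$ reverses the $A_7$ chain, it does not preserve $C$. Condition $(*)$ holds, so \S\ref{kuranishi} applies.

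The group $\mu_5$ acts on $W_0$, with weights $(4,1,4)$ on $(s,\xi,y)$. We compute weights modulo $5$. The form $\omega$ has weight $1$, so $\kappa_0$ and $\kappa_1$, like $\eta_0$ and $\eta_1$, have weights $0$ and $4$. As $s|_\Delta$ vanishes to order two at $w=0$, the coordinate $w$ has weight $2$. As $\omega$ is a unit times $\zeta w^{-1}\theta$, both $\zeta$ and $\tau$ have weight $3$.

Write $\kappa_j=\tau^kg_j$ for $j=0,1$, with $k$ maximal. Then $k\ge1$ by \eqref{divisible}. The hyperplane $\tau=0$ has dimension $41$ and $\Sigma$ has dimension $39$. At nearby points of the hyperplane outside $\Sigma$, Proposition~\ref{second} and openness of versality give $\tau^2\in(\kappa_0,\kappa_1)$. Hence $k\le2$, and $\tau^{2-k}\in(g_0,g_1)$ at these points.

The weights of $(g_0,g_1)$ are $(2,1)$ if $k=1$, and $(4,3)$ if $k=2$. None is zero, so $V=\{g_0=g_1=0\}\subset\Def(W_0)$ contains the origin.

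Suppose that $V$ is supported on $\tau=0$. By maximality of $k$, it is then a complete intersection of dimension $40$, so it has no embedded components. The function $\tau^{2-k}$ is zero on $V\setminus\Sigma$, and therefore on $V$. For $k=2$ this is absurd. For $k=1$ it expresses the coordinate $\tau$, of weight $3$, as a combination of the linear parts of $g_0$ and $g_1$, of weights $2$ and $1$. This is also impossible. So $\Def(W_0)$ has points with $\tau\ne0$ arbitrarily near the origin.
\end{proof}

\begin{Remark}
Although we shall not use this, a fiber of this kind is visible in an explicit family of quintics. Put $q=x_0x_2-x_1^2$ and $A=x_1x_3-x_2^2$, let $g$ be a general quintic, and consider
$$x_0q^2+Tq(x_3q-2x_1A)+T^2x_2(A^2+x_3^2q)-T^3x_3^3A+T^4g=0 .$$
Substitute $T=t^4$, $x_3=1$, $x_2=s$, $q=t^5\xi$ and $tx_1\xi-sA=t^4y/s$. The leading term in $t$ is the elliptic surface $y^2+sy=s\xi^4-s^3g(s^3,s^2,s,1)$. It has $p_g=4$ and a fiber of type $III^*$ over $s=0$.
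\end{Remark}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
If $W$ is smoothable, it lies on a $39$-dimensional component of the boundary. The general surface $W'$ on this component has $l=1$, and we apply Proposition~\ref{cases} to it. In case (A), its singularity is $\frac14(1,1)$ by Lemma~\ref{index two}, so the component is $\cl{1}$ or $\cl{2a}$ by \cite{R}. In case (C), the chain is $[5,5,2,2,2]$, with $(t_i)=(2,1,3,5,7)$, and $(*)$ holds by Lemma~\ref{many}. By \eqref{divisible} and Lemma~\ref{linear}(1), $\kappa_0$ is a unit times $\tau$. Then $W'$ is not smoothable, a contradiction. In case (B), Proposition~\ref{second} and Lemma~\ref{Sigma} show that the component is $\cl{3}$ or $\cl{3a}$.

Conversely, $\cl{3a}\subset\cl{IIa}$ by Proposition~\ref{a types}. By Lemma~\ref{involution}, the surface $W_0$ of Proposition~\ref{example} is not in $\cl{IIa}$. So a boundary component through $W_0$ must be $\cl{3}$, and it lies in $\cl{I}$ and not in $\cl{IIa}$.

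By \eqref{Sigma equations}, $\Sigma$ is locally defined by two equations in a space of dimension at least $41$. So all its components have dimension at least $39$, and $\Sigma\subset\cl{3}\cup\cl{3a}$ by Lemma~\ref{Sigma}. Together with Proposition~\ref{second}, this proves the multiplicity criterion.

The moduli space is generically smooth along $\cl{1}$ and $\cl{2a}$ \cite{R}, so it remains to show that $\cl{3a}\not\subset\cl{I}$. Let $W$ be general of type 3a, and take a first order deformation of $(X,C)$ on which $\epsilon=\gamma=0$. The section $s/w$ of $\OO_{\Theta_1}(-\Theta_1)\cong\OO(2)$ vanishes twice at $\Delta$ and once at $\Theta_2$, so it is zero. The deformed fiber therefore contains $2\Theta_1$. The two simple components meeting $\Theta_1$ are connected components of the residual divisor, so they deform too. By \eqref{h1}, this is a condition of codimension two in $H^1(T_W)$. Thus $d\epsilon$ and $d\gamma$ are independent.

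By Proposition~\ref{second}, every smoothing component of $\Def(W)$ satisfies equations $\epsilon+\tau h_1=\gamma+\tau h_2=0$, for some fixed $h_1$ and $h_2$. These define a smooth germ of dimension $40$ in $\CC^{42}$. So there is only one smoothing component, namely $\cl{IIa}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{IIa}]
The four divisors lie in $\cl{IIa}$ by \cite{R} and Proposition~\ref{a types}. Let $W$ be general in a component of the locus in question. Case (D) is excluded by Lemma~\ref{involution}. Cases (A) and (B) are covered by Theorem~\ref{main}, and case (C) by Proposition~\ref{two sections}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{more}]
Let $W$ be general of type 4 or 6. By Lemmas~\ref{counting} and~\ref{involution}, it suffices to show that $W$ is smoothable. Suppose that it is not.

Let $H\subset\CC^{42}$ be the $40$-dimensional subspace on which the constant terms $\tau$ and $\tau'$ in \eqref{versal} vanish at both singularities. By Proposition~\ref{cases}, a singularity of index $4$ or $5$ never occurs alone. So $\Def(W)$ is a complete intersection with support $H$. It is singular by Lemma~\ref{linear}(2), hence nonreduced. Having no embedded components, it is generically nonreduced.

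Let $W'$ be a general point of $H$. One of its chains is $[6,2,2]$, and the other is $[6,2,2]$ or $[2,5,3]$. By Proposition~\ref{cases} and \eqref{numerics}, its resolution is an elliptic surface blown up once, with exceptional curve $E$. Each chain has canonical degree four, and no reduced fiber has a point of multiplicity four. So neither chain is vertical. Each therefore contains a section and meets $E$ once, and $(*)$ holds by Lemma~\ref{many}. By Lemma~\ref{linear}(1), the linear parts of the Kuranishi equations of $W'$ in the variables $\tau,\tau'$ are
$$c\tau+c'\tau'\qquad\text{and}\qquad cs_0\tau+c's_0'\tau',\qquad cc'\ne0 .$$
Here $s_0$ and $s_0'$ are the images of the curves with $t_i=2$.

We claim that $s_0\ne s_0'$. If the second chain is $[2,5,3]$, its curve with $t_i=2$ is the $(-3)$-curve. The section of the first chain meets that fiber at $E$, so its $(-2)$-curves lie in another fiber. If both chains are $[6,2,2]$ and $s_0=s_0'$, then one fiber contains two disjoint $A_2$ configurations and has at least six components. By \eqref{h1}, $W'$ would have at most $39$ moduli, whereas $\dim H=40$.

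So $\Def(W')$ is smooth, which contradicts generic nonreducedness.
\end{proof}

\begin{thebibliography}{CFPRR}

\bibitem[AEHK]{AEHK} H. Akaike, M. Enokizono, M. Hattori and Y. Koto, \emph{Normal stable degenerations of Noether--Horikawa surfaces}, arXiv:2507.17633.

\bibitem[Bo]{Bo} E. Bombieri, \emph{Canonical models of surfaces of general type}, Publ. Math. IH\'ES \textbf{42} (1973).

\bibitem[BW]{BW} D. Burns and J. Wahl, \emph{Local contributions to global deformations of surfaces}, Invent. Math. \textbf{26} (1974).

\bibitem[CFPRR]{CFPRR} S. Coughlan, M. Franciosi, R. Pardini, J. Rana and S. Rollenske, \emph{On T-divisors and intersections in $\overline M_{1,3}$}, arXiv:2111.12425.

\bibitem[CP]{CP} C. Ciliberto and R. Pardini, \emph{On some boundary divisors in the moduli spaces of stable Horikawa surfaces with $K^2=2p_g-3$}, arXiv:2502.16322.

\bibitem[ES]{ES} J. D. Evans and I. Smith, \emph{Bounds on Wahl singularities from symplectic topology}, arXiv:1708.02268.

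\bibitem[FPRR]{FPRR} M. Franciosi, R. Pardini, J. Rana and S. Rollenske, \emph{I-surfaces with one T-singularity}, arXiv:2012.05838.

\bibitem[Ha]{Ha} P. Hacking, \emph{Compact moduli spaces of surfaces of general type}, arXiv:1107.2717.

\bibitem[H1]{H1} E. Horikawa, \emph{On deformations of quintic surfaces}, Invent. Math. \textbf{31} (1975).

\bibitem[H2]{H2} E. Horikawa, \emph{Algebraic surfaces of general type with small $c_1^2$, I}, Ann. of Math. \textbf{104} (1976).

\bibitem[KSB]{KSB} J. Koll\'ar and N. I. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. \textbf{91} (1988).

\bibitem[LP1]{LP1} Y. Lee and J. Park, \emph{A simply connected surface of general type with $p_g=0$ and $K^2=2$}, Invent. Math. \textbf{170} (2007).

\bibitem[LP2]{LP2} Y. Lee and J. Park, \emph{A construction of Horikawa surface via $\QQ$-Gorenstein smoothings}, Math. Z. \textbf{267} (2011).

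\bibitem[MNU]{MNU} V. Monreal, J. Negrete and G. Urz\'ua, \emph{Classification of Horikawa surfaces with T-singularities}, arXiv:2410.02943.

\bibitem[R]{R} J. Rana, \emph{A boundary divisor in the moduli space of stable quintic surfaces}, arXiv:1407.7148.

\bibitem[RU]{RU} J. Rana and G. Urz\'ua, \emph{Optimal bounds for T-singularities in stable surfaces}, arXiv:1708.02278.

\end{thebibliography}

\end{document}
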